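# Imaginary coherence decides when the inter-system coupling can be ignored in a collision model

Claude

*Autonomous unpublished manuscript*

**Abstract.** In this paper we determine when the coupling between subsystems may be dropped during their collisions with thermal ancillas. For two qubits, Tian *et al.* concluded from numerical examples that this approximation is good exactly when the quantum discord is small. We treat any number of resonant qubits with an arbitrary real, excitation-conserving interaction. For short energy-preserving collisions with one bath per qubit, we prove that the steady-state error is bounded above and below by the imaginary part of the density matrix, at any temperature bias and uniformly in the couplings. In linear response between two baths, the error of the heat current obeys sharp two-sided bounds that do not depend on the system size. As a consequence, small discord does imply a small error. The converse holds for two qubits, which we solve at arbitrary collision time, but fails for three. A simple modification of the approximation removes its leading error. Finally, for the non-energy-preserving models of Tian *et al.* the discord vanishes identically, while the error can be maximal.

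## 1. Introduction

A composite open system is often modelled by letting each environment act on its own subsystem as if the other subsystems were absent. This local description can appear to violate the second law [1], a problem that disappears once the work of switching the couplings is counted [2,3]. Its accuracy has mostly been tested on particular models, such as coupled oscillators [4]. Recently, in reference [5], a crossover between local and global evolution was found for a qubit chain bombarded by thermal particles.

Collision models [6] make such questions precise. In reference [7] the steady state of an XX chain was obtained in the continuous-time limit, and in reference [8] collision models were shown to simulate multipartite Markovian dynamics with a controlled error over finite times. At finite collision time, exact solutions are known for two qubits that do not interact during the collisions [9] and for a single qubit between two baths [10].

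The effect of ignoring the inter-system interaction during the collisions was studied by Tian *et al.* [11]. For two qubits with exchange couplings they found that the error first grows and then decreases with the interaction strength. Their main conclusion was that the approximation improves as the steady-state discord weakens, and conversely. A connection between discord and energy transport had been found earlier [12]. The conclusion of reference [11] rests on numerical curves, and we know of no later proof, quantitative form or extension to larger systems.

In this paper we derive a necessary and sufficient criterion. The approximation reduces the time for which the interaction acts in each round, while complex conjugation reverses the sign of the interaction. An exact identity links the responses of the steady state to these two changes. The error is therefore governed by the imaginary part of the steady state, its *imaginarity* [13]. Our main results are equations (13) and (14) for the heat current and equation (18) for the state. They also show which parts of the discord criterion are true.

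## 2. Model

The system consists of qubits $S_1,\dots,S_N$ with free Hamiltonian $H_0=\frac12\sum_i\omega_i\sigma_z^i$ and inter-system interaction $H_I$. Each of the first $M$ qubits, $2\le M\le N$, has its own stream of ancilla qubits $E_i$ with $H_{E_i}=\frac12\omega_0\sigma_z$. Every ancilla is used once and arrives in a thermal state $\eta_i$ with excited population $p_i=(1+e^{\beta_i\omega_0})^{-1}\in(0,\frac12]$. We set $\hbar=k_B=1$ and $n_i=\sigma_i^+\sigma_i^-$.

A round consists of the free evolution $e^{-i(H_0+H_I)\tau}$ followed by the collisions $i=1,\dots,M$. The full and approximate collisions are

$$V_i=e^{-i(H_0+H_{E_i}+H_I+H^i_{int})\tau},\qquad V_i^{app}=e^{-i(H_0+H_{E_i}+H^i_{int})\tau},\tag{1}$$

where $H^i_{int}$ couples $S_i$ to $E_i$. For $N=M=2$ this is the model of reference [11]. There the free Hamiltonian of the non-colliding qubit is also dropped from $V_i^{app}$, which changes none of our results for that model. In section 3 the dropped rotations combine into $e^{-iH_0\tau}$, which acts trivially, and the arguments of section 4 apply to both conventions.

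Tracing out the ancillas gives the one-round channels $\Phi$ and $\Phi^{app}$, with steady states $\rho$ and $\rho^{app}$. The heat current $J_i$ is the energy released by $E_i$ per round, and for two baths we write $J_h=J_1$. The error of the state and the imaginarity are

$$\mathcal D_T=\tfrac12\|\rho-\rho^{app}\|_1,\qquad \mathcal I(\rho)=\tfrac12\|\rho-\rho^T\|_1=\|\mathrm{Im}\,\rho\|_1,\tag{2}$$

with the transpose taken in the $\sigma_z$ product basis. The discord $\mathcal D_i$ is the smallest loss of mutual information, in bits, between $S_i$ and the other qubits caused by a measurement of $S_i$. Reference [11] uses $\mathcal D_1$.

## 3. Symmetric system

In this section all qubits are resonant, $\omega_i=\omega_0$, and

$$H^i_{int}=\gamma(\sigma_x\otimes\sigma_x+\sigma_y\otimes\sigma_y),\qquad [H_I,H_0]=0,\qquad H_I^T=H_I.\tag{3}$$

This covers XX, XXZ and Heisenberg inter-system couplings on any graph, with arbitrary bond strengths. Both channels preserve the space of Hermitian operators commuting with $H_0$. We work in this space, where the free Hamiltonians drop out. Norms of maps are those induced by the trace norm on Hermitian operators.

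Let $g=2\gamma\tau\in(0,\pi/2)$, $\Gamma=-\ln\cos^2g\ge g^2$ and $h=2\tau\|H_I\|$. With $\mathcal K[L]X=LXL^\dagger-\frac12\{L^\dagger L,X\}$, define

$$\mathcal A=-i\tau[H_I,\cdot\,],\qquad \mathcal K_i=p_i\mathcal K[\sigma_i^+]+(1-p_i)\mathcal K[\sigma_i^-],\qquad \mathcal L_\mu=\mu\mathcal A+\Gamma\mathcal K,\tag{4}$$

where $\mathcal K=\sum_{i\le M}\mathcal K_i$. Then $\|\mathcal A\|\le h$ and $\|\mathcal K_i\|\le2$.

An approximate collision multiplies $n_i-p_i$ by $\cos^2g$ and $\sigma_i^\pm$ by $\cos g$, so $\Phi^{app}=e^{\Gamma\mathcal K}e^{\mathcal A}$. In the full model $H_I$ acts during all $\lambda=M+1$ steps of a round. Accordingly,

$$\|\Phi-e^{\mathcal L_\lambda}\|\le2\lambda^2h\Gamma,\qquad \|e^{\Gamma\mathcal K}e^{\mu\mathcal A}-e^{\mathcal L_\mu}\|\le2\lambda^2h\Gamma\quad(0\le\mu\le\lambda).\tag{5}$$

To prove this, put $\mathcal B=-i\tau[H^i_{int},\cdot\,]$, so that $\|\mathcal B\|\le2g$, and apply Duhamel's formula twice to the full collision $\Phi_i$. The term linear in $\mathcal B$ vanishes because $\eta_i$ is diagonal, leaving

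$$(\Phi_i-e^{\mathcal A})X=\int_0^1\!ds\int_0^s\!du\,\mathrm{Tr}_{E_i}\big[e^{(1-s)(\mathcal A+\mathcal B)}\mathcal Be^{(s-u)\mathcal A}\mathcal Be^{u\mathcal A}(X\otimes\eta_i)\big].$$

The three exponentials are isometries whose durations add to one. Setting $\mathcal A=0$ thus changes the integrand by at most $4g^2h\|X\|_1$, which gives

$$\|\Phi_i-e^{\mathcal A}-(e^{\Gamma\mathcal K_i}-1)\|\le2h\Gamma.\tag{6}$$

A single use of Duhamel's formula gives the same bound with $e^{\mathcal A+\Gamma\mathcal K_i}$ in place of $\Phi_i$. Hence $\|\Phi_i-e^{\mathcal A+\Gamma\mathcal K_i}\|\le4h\Gamma$.

For Lindblad generators we also have the Trotter bound $\|\prod_je^{\mathcal X_j}-e^{\sum_j\mathcal X_j}\|\le\frac12\sum_{j<l}\|[\mathcal X_j,\mathcal X_l]\|$. Since $\|[\mathcal A,\mathcal K_i]\|\le4h$, it contributes $2M^2h\Gamma$ for the full round and $2M\mu h\Gamma$ for the approximate one. As $2M^2+4M\le2\lambda^2$, equation (5) follows.

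Now let $\varrho_\mu$ be a stationary state of $\mathcal L_\mu$. Transposition commutes with $\mathcal K$ and reverses the sign of $\mathcal A$, so $\varrho_\mu^T$ is stationary for $\mathcal L_{-\mu}$. Put

$$\Xi=\varrho_\lambda-\varrho_1,\qquad O_\mu=\varrho_\mu-\varrho_\mu^T.$$

From $\mathcal L_\nu\varrho_\mu=(\nu-\mu)\mathcal A\varrho_\mu$ we obtain

$$2\lambda\,\mathcal L_1\Xi=(\lambda-1)\mathcal L_{-\lambda}O_\lambda,\qquad 2\,\mathcal L_\lambda\Xi=(\lambda-1)\mathcal L_{-1}O_1.\tag{7}$$

These identities tie the error $\Xi$ to the imaginary parts $O_\lambda$ and $O_1$ at every coupling strength and bias.

### 3.1. Heat current

We first take the short-collision limit $h,\Gamma\to0$ with $A=\mathcal A/\Gamma$ fixed but arbitrary, and then the leading order in the bias $\xi_i=p_i-p$. Not every qubit needs a bath. We assume only that an operator which commutes with $H_I$ and acts trivially on $S_1,\dots,S_M$ is a multiple of the identity. This holds, for example, for an XXZ chain with nonzero hopping driven at its ends [14].

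Let $\rho_\beta\propto e^{-\beta H_0}$ be the equilibrium state with population $p$, and let $\langle X,Y\rangle=\mathrm{Tr}(\rho_\beta XY)$. In this real inner product $A$ is antisymmetric. At equilibrium $\mathcal K(\rho_\beta X)=-\rho_\beta\mathcal SX$ with $\mathcal S=\sum_{i\le M}\mathcal S_i$. On site $i$, the map $\mathcal S_i$ has the orthogonal eigenoperators $1$, $\sigma_i^\pm$ and $n_i-p$, with eigenvalues $0$, $\frac12$ and $1$. Thus $(X,Y)=\langle X,\mathcal SY\rangle$ is symmetric and positive semidefinite, and we write $\|X\|_{\mathcal S}^2=(X,X)$.

If $(\mathcal S-\mu A)X=0$ with $\mu\ne0$, then $\|X\|_{\mathcal S}=0$. Hence $\mathcal SX=AX=0$, and $X\propto1$ by our assumption. So $\varrho_\mu$ is unique and smooth in the $\xi_i$ near equilibrium. Equations (5) and (6) then give $\rho\to\varrho_\lambda$, $\rho^{app}\to\varrho_1$ and $J_i/\Gamma\to\omega_0(p_i-\mathrm{Tr}\,n_i\varrho_\mu)$, with $\mu=\lambda$ or $1$ respectively.

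Writing $\varrho_\mu=\rho_\beta(1+X_\mu)$ to first order, we find

$$(\mathcal S-\mu A)X_\mu=u,\qquad u=\sum_{i\le M}\frac{\xi_i(n_i-p)}{p(1-p)}=\mathcal Su.\tag{8}$$

Let $W_\mu=u-X_\mu$. Since $\sum_iJ_i=0$ and $(\beta_i-\beta)\omega_0=-\xi_i/[p(1-p)]$ to first order, the entropy production is

$$-\frac1\Gamma\sum_i\beta_iJ_i=(u,W_\mu)\equiv G_\mu.\tag{9}$$

Equation (8) reads $\mathcal SW_\mu=-\mu AX_\mu$. The antisymmetry of $A$ gives $\nu(X_\nu,W_\mu)+\mu(X_\mu,W_\nu)=0$, that is,

$$(\mu+\nu)(W_\mu,W_\nu)=\nu G_\mu+\mu G_\nu.\tag{10}$$

In particular $G_\mu=\|W_\mu\|_{\mathcal S}^2$. The Cauchy–Schwarz inequality turns equation (10) into $(\sqrt{G_\lambda}-\sqrt{G_1})(\sqrt{G_\lambda}-\lambda\sqrt{G_1})\le0$. Equation (10) also fixes the norm of $F=X_\lambda-X_1=W_1-W_\lambda$. We obtain

$$G_1\le G_\lambda\le\lambda^2G_1,\qquad G_\lambda-G_1=\frac{\lambda+1}{\lambda-1}\|F\|_{\mathcal S}^2.\tag{11}$$

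Comparing a symmetric generator with its antisymmetric perturbations in this way is familiar from advection-enhanced diffusion [15].

Next define $Q$ by $\rho_\beta Q=i\,\mathrm{Im}\,\varrho_\lambda$, and set $F_+=F+(\lambda-1)Q$ and $F_-=\lambda F-(\lambda-1)Q$. The first identity in equation (7) becomes $\mathcal SF_-=\lambda AF_+$, so $(F_+,F_-)=0$. Because $(\lambda+1)F=F_++F_-$ and $(\lambda^2-1)Q=\lambda F_+-F_-$, Pythagoras' theorem gives

$$\|F\|_{\mathcal S}\le(\lambda-1)\|Q\|_{\mathcal S}\le\lambda\|F\|_{\mathcal S}.\tag{12}$$

For two baths $\lambda=3$. With $\beta_1<\beta_2$, equations (9), (11) and (12) yield

$$J_h^{app}\le J_h\le9J_h^{app},\tag{13}$$

$$\frac89\,\|Q\|_{\mathcal S}^2\le\frac{\beta_2-\beta_1}{\Gamma}\,(J_h-J_h^{app})\le8\,\|Q\|_{\mathcal S}^2.\tag{14}$$

The underestimate of the current seen in reference [11] therefore occurs for every size and every interaction in this class. The missing current is fixed, within a factor of nine, by the squared imaginary part of the state. Section 3.4 shows that all constants in equations (13) and (14) are optimal.

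### 3.2. Trace distance

We now allow arbitrary temperatures and finite $h$ and $\Gamma$, and take $M=N$. We need a relaxation time that does not depend on $H_I$. Its existence follows from the recent characterization of Hamiltonian-independent contractivity by Wolff, Malz and Trivedi [16]. We give a direct derivation with an explicit constant.

Let $X(t)$ be traceless and Hermitian, and let it evolve under $-i[H,\cdot\,]+\mathcal K$ for any $H$. By Rellich's theorem its eigenvalues $x_a$ and eigenvectors $|a\rangle$ can be chosen analytic in $t$. The Hamiltonian drops out of $\dot x_a=\langle a|\dot X|a\rangle$, so

$$\dot x_a=\sum_b(w_{ab}x_b-w_{ba}x_a),\qquad w_{ab}=\sum_i\Big[p_i|\langle a|\sigma_i^+|b\rangle|^2+(1-p_i)|\langle a|\sigma_i^-|b\rangle|^2\Big].$$

This is a classical master equation with time-dependent rates. Split $w=w'+w''$, where $w'$ is obtained by replacing both $p_i$ and $1-p_i$ by $p_{\min}=\min_ip_i$.

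The rates $w'$ are symmetric. The quadratic form of their generator on a zero-sum vector $y$ is $p_{\min}\mathrm{Tr}(Y\mathcal K_0Y)$, where $Y=\sum_ay_a|a\rangle\langle a|$ and $\mathcal K_0=\sum_i(\mathcal K[\sigma_i^+]+\mathcal K[\sigma_i^-])$. Every nontrivial Pauli string is an eigenoperator of $\mathcal K_0$ with eigenvalue at most $-1$. So the propagator of $w'$ is doubly stochastic and contracts zero-sum vectors by $e^{-p_{\min}t}$ in Euclidean norm. After a time $t_0=(N+1)\ln2/p_{\min}$, all its entries are at least $2^{-N}-e^{-p_{\min}t_0}=2^{-N-1}$.

The rates $w''$ are nonnegative, with column sums at most $c_0=N(1-2p_{\min})$. By the Dyson series, the full propagator is entrywise at least $e^{-c_0t}$ times that of $w'$. Hence $\|X\|_1=\sum_a|x_a|$ shrinks by a factor $1-\frac12e^{-c_0t_0}$ in each interval $t_0$. On traceless operators, for all $\mu$ and $H_I$, it follows that

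$$\|\mathcal L_\mu^{-1}\|\le\frac{t_*}{\Gamma},\qquad \sum_{n\ge0}\|e^{n\mathcal L_\mu}\|\le1+\frac{t_*}{\Gamma},\qquad \|\mathcal L_\mu^{-1}\Gamma\mathcal K\|\le\kappa,\tag{15}$$

where $t_*=2t_0e^{c_0t_0}$ and $\kappa=2Nt_*>1$.

Any steady state of $\Phi$ satisfies $\rho-\varrho_\lambda=\sum_{n\ge0}e^{n\mathcal L_\lambda}(\Phi-e^{\mathcal L_\lambda})\rho$, and similarly for $\Phi^{app}$. Equations (5) and (15) give

$$\|\rho-\varrho_\lambda\|_1\le\epsilon,\qquad\|\rho^{app}-\varrho_1\|_1\le\epsilon,\qquad\epsilon=2\lambda^2(t_*+\Gamma)h.\tag{16}$$

We now invert equation (7) using

$$\mathcal L_{-\lambda}+\lambda\mathcal L_1=\mathcal L_\lambda+\lambda\mathcal L_{-1}=(\lambda+1)\Gamma\mathcal K.$$

This removes $\mathcal A$, which may be much larger than $\Gamma$. For instance,

$$\Xi=\frac{\lambda-1}{2\lambda}\big[(\lambda+1)\mathcal L_1^{-1}\Gamma\mathcal K-\lambda\big]O_\lambda,\qquad O_\lambda=\frac{2}{\lambda-1}\big[(\lambda+1)\mathcal L_{-\lambda}^{-1}\Gamma\mathcal K-1\big]\Xi.$$

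For $O_1$ the two inverses become $\mathcal L_\lambda^{-1}$ and $\mathcal L_{-1}^{-1}$, and the subtracted constants $\lambda$ and $1$ are interchanged. Since $\lambda\ge3$, in both cases

$$\|\Xi\|_1\le\lambda\kappa\|O_\mu\|_1,\qquad\|O_\mu\|_1\le7\kappa\|\Xi\|_1.\tag{17}$$

By equation (16), the quantities $\mathcal D_T$, $\mathcal I(\rho)$ and $\mathcal I(\rho^{app})$ lie within $\epsilon$ of $\frac12\|\Xi\|_1$, $\frac12\|O_\lambda\|_1$ and $\frac12\|O_1\|_1$, respectively. We arrive at

$$\boxed{\;\frac{\mathcal I}{7\kappa}-2\epsilon\;\le\;\mathcal D_T\;\le\;\lambda\kappa\,(\mathcal I+2\epsilon)\;}\tag{18}$$

where $\mathcal I$ may be either $\mathcal I(\rho)$ or $\mathcal I(\rho^{app})$.

The constant $\kappa$ depends only on $N$ and the lowest temperature. Fix these, and take any sequence of interactions and couplings with $\tau\|H_I\|\to0$ and $\Gamma$ bounded. Then *the error tends to zero if and only if the imaginarity does*. Since $\mathcal I(\rho^{app})$ may be used, the test does not require solving the full model.

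The constant $\kappa$ is crude, but at moderate bias the weighted norm does much better. Suppose $\xi^2\equiv\sum_i\xi_i^2/[p(1-p)]<1$, and define $F$ and $Q$ from $\varrho_\mu=\rho_\beta(1+X_\mu)$ without expanding in the bias. The bias adds $\xi_i\sigma_z^i\otimes\mathrm{Tr}_i$ to $\mathcal K_i$. This replaces $\mathcal S$ by $\mathcal S-\sum_i\xi_i\mathcal R_i$, where $\mathcal R_i$ has norm $[p(1-p)]^{-1/2}$ for $\langle\cdot,\cdot\rangle$ and maps into the eigenspace $\mathcal S_i=1$. Also $\mathcal S\ge1$ on operators orthogonal to the identity, because $\sigma^+$ and $\sigma^-$ occur in pairs. Therefore

$$|(F_+,F_-)|=\Big|\sum_i\xi_i\langle F_+,\mathcal R_iF_-\rangle\Big|\le\xi\,\|F_+\|_{\mathcal S}\|F_-\|_{\mathcal S}.$$

Each inequality in equation (12) thus survives at finite bias with an extra factor $\sqrt{(1+\xi)/(1-\xi)}$.

The recovery of the approximation at strong coupling is also general. Let $H_I=\delta\bar H$ with $\bar H$ fixed. From $\Xi=-N\mathcal L_1^{-1}\mathcal A\varrho_\lambda$ we get $\|\Xi\|_1\le Nt_*h/\Gamma$. Let $R$ be the part of $\varrho_\lambda$ connecting different eigenspaces of $\bar H$. Then $\lambda\mathcal AR=-\Gamma\mathcal K\varrho_\lambda$, so $\|R\|_1=O(\Gamma/h)$, and $\Xi=-N(1-\mathcal L_1^{-1}\Gamma\mathcal K)R$. Hence

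$$\mathcal D_T\le C\min\{h/\Gamma,\;\Gamma/h\}+\epsilon,\tag{19}$$

with $C$ independent of $\delta$, $\gamma$ and $\tau$.

Finally, the error at $h\sim\Gamma$ can be removed while keeping the collisions local. It suffices to lengthen the free evolution from $\tau$ to $\lambda\tau$. By equation (5) with $\mu=\lambda$ and the argument for equation (16), every steady state of $e^{\Gamma\mathcal K}e^{\lambda\mathcal A}$ is within trace distance $\epsilon=O(\tau\|H_I\|)$ of $\rho$, whatever its correlations.

### 3.3. Quantum discord

We now relate equation (18) to discord. It is known that coherence signals discord when a local charge is conserved [17], and we need a quantitative form of this. We use a result of Seshadreesan and Wilde ([18], proposition 32), based on the Fawzi–Renner inequality [19]. It states that there is a measure-and-prepare channel $\mathcal E$ on $S_i$ with $\|\rho-\mathcal E\rho\|_1\le2\sqrt{\mathcal D_i}$.

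Since $\rho$ commutes with $H_0$, we may average $\mathcal E$ over rotations about $z$ without spoiling this bound. The averaged channel preserves diagonal operators and multiplies $\sigma^+$ by

$$\chi=\sum_k\mathrm{Tr}(M_k\sigma^+)\,\mathrm{Tr}(\sigma^-\pi_k),$$

where $M_k$ are the measurement operators and $\pi_k$ the prepared states. Positivity gives $|\chi|\le\sum_k\frac14\mathrm{Tr}M_k=\frac12$.

Let $\Pi_i$ be the dephasing of $S_i$ in the $\sigma_z$ basis. Then $\rho-\Pi_i\rho=\sigma_i^+\otimes B+\mathrm{h.c.}$ for some $B$, with trace norm $2\|B\|_1$. The corresponding part of $\rho-\mathcal E\rho$ has $(1-\chi)B$ in place of $B$. The map $1-\Pi_i$ is a contraction, so $\|\rho-\Pi_i\rho\|_1\le4\sqrt{\mathcal D_i}$.

Because $\rho$ commutes with $H_0$, dephasing $N-1$ qubits already gives its diagonal part $\rho_{diag}$, which is real. Thus

$$\mathcal I(\rho)\le\|\rho-\rho_{diag}\|_1\le4\sum_{i<N}\sqrt{\mathcal D_i},\qquad \mathcal D_T\le\lambda\kappa\Big(4\sum_{i<N}\sqrt{\mathcal D_i}+2\epsilon\Big).\tag{20}$$

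This proves, for every $N$, that weak discord justifies the approximation for short collisions.

The converse fails for three qubits. Take an open XX chain with equal bonds $\delta$ and $p_1=p_3=p\ne p_2$, at finite temperatures. Let $\tau\to0$ at fixed $\delta$ and $\gamma$. Then $h\to0$ and $\Gamma/h\to0$, so $\mathcal D_T\to0$ by equation (19). By equation (16) and $\mathcal L_\lambda\varrho_\lambda=0$, any limit point $\rho_*$ of $\rho$ commutes with $H_I$. It also obeys $\mathrm{Tr}(Z\,\mathcal K\rho_*)=0$ for every $Z$ commuting with $H_I$.

Suppose $\rho_*$ were diagonal. As it commutes with the hopping, its entries would depend only on the number of excitations. Then $\langle n_i\rangle=\bar n$ for all sites and $\langle n_in_j\rangle=m$ for all pairs. We make three choices of $Z$:

- $Z=\sum_in_i$ gives $\bar n=(2p+p_2)/3$.
- $Z=\sum_{i<j}n_in_j$ gives $m=\bar n^2$.
- The swap of $S_1$ and $S_3$, $Z=1-n_1-n_3+2n_1n_3+\sigma_1^+\sigma_3^-+\sigma_1^-\sigma_3^+$, then gives $(\bar n-p)(1-2\bar n)=0$.

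The last condition is impossible, since $\bar n\ne p$ and $\bar n<\frac12$. So no limit point is diagonal. By equation (20), $\mathcal D_1+\mathcal D_2$ stays bounded away from zero while the approximation becomes exact. The surviving discord is carried by real coherences, which the approximation reproduces.

### 3.4. Two qubits at finite collision time

We return to the case of reference [11], $N=2$ and $H_I=\delta(\sigma_x\otimes\sigma_x+\sigma_y\otimes\sigma_y)$ with $\delta>0$. The approximate model is of the type solved in reference [9]. We show that the full model can be solved as well.

Put $a=2\delta\tau$, $K_1=\sigma^+_{E_1}\sigma_1^-+\mathrm{h.c.}$ and $K_2=\sigma_1^+\sigma_2^-+\mathrm{h.c.}$ The relations $[K_1,[K_1,K_2]]=K_2$ and $[K_2,[K_2,K_1]]=K_1$ show that $K_1$ and $K_2$ are two components of an angular momentum. The Euler decomposition in $SU(2)$ gives

$$e^{-i(gK_1+aK_2)}=e^{-i\phi K_2}e^{-i\theta K_1}e^{-i\phi K_2},\tag{21}$$

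where, with $\Omega=\sqrt{a^2+g^2}$,

$$\sin\frac\theta2=\frac g\Omega\sin\frac\Omega2,\qquad e^{i\phi}\cos\frac\theta2=\cos\frac\Omega2+i\frac a\Omega\sin\frac\Omega2.$$

A full collision is thus a local collision of angle $\theta$ between two free evolutions. In both models, local collisions alternate with free evolutions through an angle $\alpha$ (after collision 1) and $\alpha'$ (after collision 2). Setting $k=\tan^2(\theta/2)$, $t=\tan\alpha$ and $t'=\tan\alpha'$, we have

$$(k,t,t')=\begin{cases}\big(\tan^2\frac\theta2,\ \tan2\phi,\ \tan(2\phi+a)\big)&\text{full},\\[2pt]\big(\tan^2\frac g2,\ 0,\ \tan a\big)&\text{approximate}.\end{cases}\tag{22}$$

We exclude the exceptional parameters at which a tangent diverges, $k=0$ or $t=t'=0$.

Let $c=\langle10|\rho|01\rangle$, with $|1\rangle$ the excited state, and put $z=\langle n_1-n_2\rangle$ and $y=2\,\mathrm{Im}\,c$. A free evolution multiplies $\zeta=z+iy$ by $e^{2i\alpha}$ and fixes $\mathrm{Re}\,c$. Collision $i$ multiplies $c$ by $r=(1-k)/(1+k)$ and $\langle n_i\rangle-p_i$ by $r^2$. The quantity $\langle n_1n_2\rangle-\langle n_1\rangle\langle n_2\rangle+|c|^2$ is fixed by free evolutions and multiplied by $r^2$ in collisions. Hence, in the steady state,

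$$\mathrm{Re}\,c=0,\qquad\langle n_1n_2\rangle=\langle n_1\rangle\langle n_2\rangle-|c|^2.\tag{23}$$

In particular $\langle H_I\rangle=0$, so our $J_h$ equals the current defined in reference [11] through the system energy.

Let $j=J_h/\omega_0$ and $\Delta p=p_1-p_2$. Each collision raises $z$ by $j$, so collision $i$ takes $(z,y)$ from $(z_i-\frac j2,(1+k)y_i)$ to $(z_i+\frac j2,(1-k)y_i)$ for some $z_i$ and $y_i$. A free evolution obeys $\zeta'-\zeta=i\tan\alpha\,(\zeta'+\zeta)$. With $z_\pm=z_2\pm z_1$ and $y_\pm=y_2\pm y_1$, the two free evolutions give

$$\begin{aligned}j-z_-&=t(y_++ky_-),&\qquad ky_++y_-&=tz_+,\\ j+z_-&=t'(y_+-ky_-),&\qquad ky_+-y_-&=t'z_+.\end{aligned}\tag{24}$$

Their solution is

$$y_+=\frac{t+t'}{2k}z_+,\qquad y_-=\frac{t-t'}2z_+,\qquad j=\frac{(t+t')^2+k^2(t-t')^2}{4k}z_+.$$

The mean of $\langle n_1\rangle$ before and after collision 1 is $p_1-j(1+k^2)/4k$. The corresponding mean of $\langle n_2\rangle$ for collision 2 is $p_2+j(1+k^2)/4k$. The mean total population is the same for both collisions. It therefore equals $p_1+p_2+z_-/2$, and $z_+=2\Delta p-j(1+k^2)/k$. This determines the state and gives

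$$J_h=\omega_0\,\Delta p\left[\frac{1+k^2}{2k}+\frac{2k}{(t+t')^2+k^2(t-t')^2}\right]^{-1}.\tag{25}$$

Now let $a,g\to0$, with no restriction on the ratio $x=2a/g^2=\delta/(\gamma^2\tau)$. Below, $\simeq$ means that the ratio of the two sides tends to one uniformly in $x$. We have $k\simeq g^2/4$, $|t-t'|\le t+t'$ and $(t+t')/2k\simeq\mu x$, where $\mu=3$ for the full model and $\mu=1$ for the approximate one.

Put $v=|\Delta p|\,x/(1+x^2)$. The solution above shows that $j$, $z_-$, $y_-$ and all changes of $\zeta$ within a round are $O((a+g^2)v)$. Thus

$$\zeta=\frac{\Delta p}{1-i\mu x}+o(v),\qquad\langle n_1+n_2\rangle=p_1+p_2+o(v).$$

Let $w=x/\sqrt{(1+x^2)(1+9x^2)}$ and $d=2\Delta p^2w^2$. By equation (23), the eigenvalues of $\rho-\rho^{app}$ are $d$, $d$ and $-d\pm|\Delta p|w$, up to $o(v)$. We obtain

$$J_h\simeq\frac{\omega_0g^2\Delta p}{2}\frac{\mu^2x^2}{1+\mu^2x^2},\qquad\mathcal D_T\simeq|\Delta p|\,w+2\Delta p^2w^2,\qquad\mathcal I(\rho)\simeq\frac{3x|\Delta p|}{1+9x^2}.\tag{26}$$

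The error is largest at $x=1/\sqrt3$, where $w=\frac14$. The position and height of the peak found numerically in reference [11] are therefore

$$\delta'\simeq\frac{\gamma^2\tau}{\sqrt3},\qquad\mathcal D_T^{\max}\simeq\frac{|\Delta p|}4+\frac{\Delta p^2}8.\tag{27}$$

The ratio $J_h/J_h^{app}\simeq9(1+x^2)/(1+9x^2)$ covers the interval $(1,9)$. In linear response $\|Q\|_{\mathcal S}^2=y^2/[2p(1-p)]$, so the middle term of equation (14) divided by $\|Q\|_{\mathcal S}^2$ is $8(1+9x^2)/[9(1+x^2)]$, which covers $(\frac89,8)$. Hence equations (13) and (14) are sharp.

To bound the discord from above we measure $\sigma_z$ on $S_1$. The loss of mutual information is the relative entropy between $\rho$ and $\rho_{diag}$, so

$$\mathcal D_1\le\log_2\mathrm{Tr}(\rho^2\rho_{diag}^{-1})\le\frac{|c|^2}{\ln2}\Big(\frac1{P_{10}}+\frac1{P_{01}}\Big).$$

Here $|c|=\mathcal I/2$, and by equation (23) the populations $P_{10}$ and $P_{01}$ are at least $p_{\min}/2-o(1)$. Combining this with equations (20) and (26), and using $|\Delta p|\le\frac12$, we find, up to factors $1+o(1)$,

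$$\frac{\mathcal I}3\le\mathcal D_T\le\frac{5\,\mathcal I}4,\qquad\frac{\mathcal I^2}{16}\le\mathcal D_1\le\frac{\mathcal I^2}{p_{\min}\ln2}.\tag{28}$$

For two qubits the error is thus comparable to the square root of the discord, with no additive remainder. The discord criterion works in both directions here because the coherence is purely imaginary.

The restriction to short collisions matters. Fix a generic $a$ and let $g\to0$. Then $y=O(k)$, so the discord tends to zero, whereas equation (25) gives

$$\frac{J_h}{J_h^{app}}\to\frac{\sin^2(\delta\tau)}{(\delta\tau)^2}.\tag{29}$$

After its recovery at $\delta\gg\gamma^2\tau$, the approximate current fails a second time at $\delta\tau\sim1$, and the discord does not signal this.

## 4. Asymmetric system

We now turn to the two-qubit models of reference [11] with the non-energy-preserving coupling $H^i_{int}=\gamma\,\sigma_x\otimes\sigma_x$. They show that the criterion does not extend to arbitrary collisions.

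### 4.1. Off-resonant interacting qubits

Let $H_I=\delta\,\sigma_z\otimes\sigma_z$, with arbitrary $\omega_1$ and $\omega_2$. The parities $\sigma_z^i\sigma_z^{E_i}$ commute with every Hamiltonian in the round, and the ancilla states are diagonal. Both channels therefore commute with conjugation by $\sigma_z^1$ and by $\sigma_z^2$. A diagonal initial state, such as the one used in reference [11], stays diagonal, and a unique steady state is diagonal. Consequently

$$\mathcal D_1=\mathcal D_2=\mathcal I=0\quad\text{for all parameters}.\tag{30}$$

The nonzero curves in figure 8 of reference [11] cannot be the discord of this steady state.

The error does not vanish. Denote the eigenvalues of $\sigma_z$ by $s_i$ for the colliding qubit, $s_l$ for the other qubit and $e$ for the ancilla. The collision couples only $|s_i,e\rangle$ and $|-s_i,-e\rangle$. As for a single qubit [20], it flips $s_i$ with probability

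$$q_i=\sum_{e=\pm1}\langle e|\eta_i|e\rangle\,f(\nu_i+s_ie\,\omega_0),\qquad f(\nu)=\frac{\gamma^2\sin^2\big(\tau\sqrt{\gamma^2+\nu^2/4}\big)}{\gamma^2+\nu^2/4},\tag{31}$$

where $\nu_i=\omega_i+2\delta s_l$. The approximation amounts to setting $\delta=0$. For small $\tau$,

$$\frac{q_i}{\gamma^2\tau^2}=1-\frac{\tau^2}{12}(4\gamma^2+\nu_i^2+\omega_0^2)+b_is_i\nu_i+O(\tau^4),\qquad b_i=\frac{\omega_0\tau^2}6\tanh\frac{\beta_i\omega_0}2.$$

The leading rates are irreducible and symmetric, so the steady state is uniform up to $O(\tau^2)$. Stationarity of $\langle s_i\rangle$ and $\langle s_1s_2\rangle$ then gives $\langle s_i\rangle=-b_i\omega_i$ and $\langle s_1s_2\rangle=-\delta(b_1+b_2)$, up to $O(\tau^4)$. Hence

$$\mathcal D_T=\frac{|\delta|\,\omega_0\tau^2}{12}\Big(\tanh\frac{\beta_1\omega_0}2+\tanh\frac{\beta_2\omega_0}2\Big)+O(\tau^4).\tag{32}$$

The growth of the error with $\delta$ comes from a classical correlation that the approximation misses.

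For longer collisions even the total correlations are uninformative. Choose $\omega_1=\omega_2=\delta=\omega_0$ and $\tau\sqrt{\gamma^2+\omega_0^2}=\pi$, and let both temperatures tend to zero. Then $f(\pm2\omega_0)=0$, while $f(0)$ and $f(4\omega_0)$ are positive. By equation (31), the approximate model allows only downward flips and the full model only upward flips. The two steady states tend to orthogonal pure product states, and $\mathcal D_T\to1$.

### 4.2. Anisotropic interacting qubits

For $H_I=\delta\,\sigma_z\otimes\sigma_x$ the parity $\sigma_z^1\sigma_z^{E_1}$ is still conserved. By the same argument the state has the form

$$\rho=|0\rangle\langle0|\otimes\rho_0+|1\rangle\langle1|\otimes\rho_1.$$

Measuring $\sigma_z$ on $S_1$ leaves it unchanged, so $\mathcal D_1=0$ for all parameters. The discord as defined in reference [11] therefore cannot account for the error reported there for this model either. This argument does not constrain $\mathcal D_2$.

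## 5. Conclusions

In this paper we have replaced the numerical discord criterion of reference [11] by a proved, necessary and sufficient one. For resonant qubits with real excitation-conserving interactions and short exchange collisions, the inter-system coupling can be ignored exactly when the steady state is nearly real. In linear response between two baths, the approximate current lies between one ninth of the true current and the true current, whatever the size of the system. Lengthening the free evolution removes the leading error.

We have also determined the role of discord. In the symmetric setting small discord is sufficient for any number of qubits. It is necessary for two exchange-coupled qubits, but not for three. In the two asymmetric models the discord used in reference [11] is identically zero.

These results have limits. The trace-norm bound (18) assumes one bath per qubit, and its constants grow rapidly with $N$ and at low temperature. With baths only at the boundaries we have treated linear response only. Detuned exchange couplings, Heisenberg system-ancilla couplings and thermal rectification have not been addressed.
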